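\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\out}{out}

\title{Sharp Asymptotics for Generalized Planar Tur\'an Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex_{\p}(n,H,\F)$ be the largest number of copies of $H$ in an $\F$-free planar graph on $n$ vertices. Its order of magnitude is known to be an integer power $n^\kappa$. We prove that $\ex_{\p}(n,H,\F)/n^\kappa$ always converges. For finite $\F$ we show that the limit is the supremum of the densities of blow-up constructions, and we obtain a power-saving error term. If moreover $H$ is connected and $\kappa\ge2$, the error is at most $n^{\kappa-1/2+o(1)}$, and this exponent is best possible in general. This applies in particular to trees in planar graphs without short even cycles. We also find the leading constant explicitly for $k$-cycles in $C_4$-free planar graphs, for all but finitely many $k$.
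\end{abstract}

\section{Introduction}

The problem of maximizing the number of copies of a fixed graph $H$ in a planar graph goes back to Hakimi and Schmeichel~\cite{HS} and to Alon and Caro~\cite{AC}. Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora~\cite{GPSTZ} combined it with the generalized Tur\'an problem of Alon and Shikhelman~\cite{AS}. They introduced $\ex_{\p}(n,H,\F)$, the largest number of copies of $H$ in an $n$-vertex planar graph with no subgraph from $\F$. They found its order of magnitude when $H$ is a tree and $\F=\{C_4,C_6,\dots,C_{2\ell}\}$, and when $H$ is a cycle and $\F=\{C_4\}$. They conjectured that the order is always an integer power of $n$, and suggested that for trees a blow-up construction should give the asymptotic value as well.

The order of magnitude is now understood. Huynh, Joret and Wood~\cite{HJW} determined it for $\F=\emptyset$, and Huynh and Wood~\cite{HW} treated trees in many sparse classes. Liu~\cite{Liu} determined it in every hereditary class of bounded expansion, which proves the conjecture.

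Asymptotic formulas have been found for particular graphs. Cox and Martin~\cite{CM} reduced several cases with $\F=\emptyset$ to optimization problems on weighted graphs. Their approach led to the asymptotic number of even cycles, found by Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu~\cite{Lv}. After work of Heath, Martin and Wells~\cite{HMW} and of Cohen Antonir and Shapira~\cite{CAS}, Liu and Wu settled odd cycles~\cite{LW} and paths of even length~\cite{LWpath}. Wang, Gy\H{o}ri and He~\cite{WGH} obtained an exact result for odd cycles when all shorter odd cycles are forbidden. For the number of edges in minor-closed classes, a very precise general result is due to Kapadia and Norin~\cite{KN}.

In this paper we pass from the order of magnitude to an asymptotic formula for all $H$ and $\F$ at once. We then evaluate the constant in this formula for cycles.

\section{Notation and Results}

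We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $\N(H,G)$ for the number of copies of $H$ in $G$. The path with $t$ edges is $P_t$. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. We call $X$ connected if $G[X]$ is connected. Throughout, no member of $\F$ has an isolated vertex, $\G$ is the class of planar $\F$-free graphs, $H\in\G$ and $h=v(H)$. Implicit constants depend only on $H$ and $\F$.

For a tree $T$, let $\beta_\ell(T)$ be the largest number of components of an induced subgraph of $T$ in which each component is a leaf of $T$ or a path of $\ell$ vertices of degree two in $T$. The main theorem of~\cite{GPSTZ} states that $\ex_{\p}(n,T,\{C_4,\dots,C_{2\ell}\})=\Theta(n^{\beta_\ell(T)})$, where nothing is forbidden if $\ell=1$. We sharpen it as follows.

\begin{theorem}\label{trees}
For every $\ell\ge1$ and every tree $T$ with at least three vertices, there are constants $c>0$ and $K$ such that
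\[
\ex_{\p}(n,T,\{C_4,C_6,\dots,C_{2\ell}\})=c\,n^{\beta_\ell(T)}+O\big(n^{\beta_\ell(T)-1/2}(\log\log n)^K\big).
\]
\end{theorem}

This is a special case of a general result, which also describes $c$. We use the duplication operation of Liu~\cite{Liu}.

\begin{definition}
Let $B$ be a graph and $R\subsetneq V(B)$. The \emph{blow-up} $B(t)$ is obtained from $t$ disjoint copies of $B$ by identifying the $t$ copies of each vertex of $R$. The pair $(B,R)$ is a \emph{template} if $B(t)\in\G$ for all $t$. Let $\kappa=\kappa(H,\F)$ be the largest number of components of $H-R$ over all templates $(H,R)$, with $\kappa=0$ if there are none.
\end{definition}

Liu's theorem gives $\ex_{\p}(n,H,\F)=\Theta(n^\kappa)$. If $\kappa=0$, this nondecreasing function is eventually constant, so we assume from now on that $\kappa\ge1$. For a template $(B,R)$, the number $\N(H,B(t))$ is a polynomial in $t$ of degree at most $\kappa$. Hence we may define the \emph{density}
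\[
\rho(B,R)=\lim_{t\to\infty}\frac{\N(H,B(t))}{v(B(t))^\kappa}.
\]

\begin{theorem}\label{limit}
For every $H$ and every family $\F$, finite or infinite, the limit
\[
c=c(H,\F)=\lim_{n\to\infty}\frac{\ex_{\p}(n,H,\F)}{n^\kappa}
\]
exists, and $0<c<\infty$. Moreover, $\ex_{\p}(n,H,\F)\ge cn^\kappa-O(n^{\kappa-1/3})$.
\end{theorem}

\begin{theorem}\label{main}
Let $\F$ be finite. There are constants $\delta>0$ and $K$, depending on $H$ and $\F$, such that the following hold.
\begin{enumerate}[(i)]
\item We have $c=\sup\rho(B,R)$, taken over all templates, and $\ex_{\p}(n,H,\F)=cn^\kappa+O(n^{\kappa-\delta})$.
\item If $H$ is connected and $\kappa\ge2$, then $\ex_{\p}(n,H,\F)=cn^\kappa+O\big(n^{\kappa-1/2}(\log\log n)^K\big)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{trees} follows from (ii), since there $\kappa=\beta_\ell(T)\ge2$. Part (i) confirms the suggestion of~\cite{GPSTZ} that blow-ups give the asymptotic value, provided that graphs other than $T$ may be blown up. This proviso is needed. For $T=P_3$ and $\ell\ge2$, the construction in~\cite{GPSTZ} is a double star with at most $n^2/4$ copies of $T$, while $(n-1)/2$ triangles sharing a vertex contain $(n-1)(n-3)$ copies.

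The exponent in (ii) cannot be improved, even when $H$ is a path and $\F$ consists of cycles.

\begin{proposition}\label{sharp}
We have $\ex_{\p}(n,P_4,\{C_3,C_4,\dots,C_8\})=n^2/2-\Theta(n^{3/2})$.
\end{proposition}

This also shows that the supremum in (i) need not be attained, as a template of density $1/2$ would give $n^2/2-O(n)$ copies.

Next we turn to cycles. It was shown in~\cite{GPSTZ} that $\ex_{\p}(n,C_k,\{C_4\})=\Theta(n^{\lfloor k/3\rfloor})$ for $k\ge5$. The following theorem gives the constant for all but finitely many $k$.

\begin{theorem}\label{cycles}
Let $k=m(\ell+1)+r$ with $m\ge3$. Then
\[
\ex_{\p}(n,C_k,\{C_4,C_6,\dots,C_{2\ell}\})=\binom{2m}{r}\Big(\frac{n}{m\ell}\Big)^m+O\big(n^{m-1/2+o(1)}\big)
\]
in each of the following cases:
\begin{enumerate}[(i)]
\item $r=0$ and $\ell\ge1$;
\item $r=1$ and $\ell=2$;
\item $r=2$, $\ell=2$ and $m$ is sufficiently large.
\end{enumerate}
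\end{theorem}

We close this section by comparing with what was known for $\F=\emptyset$. The error terms for $C_{2m}$ and $C_{2m+1}$ in~\cite{Lv} and~\cite{LW} are $o(n^m)$ and $O(n^{m-1/5})$, and Theorem~\ref{main} improves both to $O(n^{m-1/2+o(1)})$. On the other hand, we do not obtain a closed formula for $c$ for a general tree. We also do not know whether the factor $(\log\log n)^K$ is needed, whether the exponent $1/2$ is valid for every $H$, or whether Theorem~\ref{cycles}(iii) holds for all $m\ge3$.

\section{Covering the Copies of $H$ by Sets of Bounded Size}

We use four standard facts.
\begin{enumerate}[(F1)]
\item A planar graph of radius $r$ has treewidth at most $3r+1$~\cite{RS3}.
\item Let $G$ have treewidth less than $\tau$. If a family of connected sets in $G$ has no $q+1$ pairwise disjoint members, then some set of at most $q\tau$ vertices meets all its members~\cite{RS5}.
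\item Given a linear order of $V(G)$, let $W(x)$ be the set of vertices $y$ such that $y$ is the least vertex of some $x$--$y$ path of length at most $h$. Every planar graph has an order in which all $|W(x)|$ are bounded by a function of $h$~\cite{KY}.
\item Let $G$ be planar, let $A_1,A_2,\dots$ be disjoint connected sets in $G-R$, and let $S_i=N(A_i)\cap R$. Then $\sum_{|S_i|\ge3}|S_i|\le6|R|$, and at most $4|R|+1$ different sets of size at most two occur among the $S_i$. This follows from Euler's formula after contracting the sets $A_i$.
\end{enumerate}
An \emph{$R$-class} is a nonempty union of all the components of $G-R$ that have one given neighborhood. By (F4), the $R$-classes $X$ of a planar graph satisfy
\begin{equation}\label{classes}
\sum_X\big(|N(X)|+1\big)=O(|R|+1).
\end{equation}

Let $M$ be a subgraph of $G$ whose vertex set is the disjoint union of $A$ and $S$. A \emph{clone} of $A$ with respect to $M$ is the image of $A$ under an embedding of $M$ into $G$ that fixes every vertex of $S$. The family of clones depends only on $S$ and on the \emph{type} of $M$, that is, its class under isomorphisms fixing every vertex of $S$.

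The next lemma is a structural form of the bound $O(n^\kappa)$. Its proof uses the sunflower idea behind the counting results of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO} and of Liu~\cite{Liu}. For a set-valued map $\Gamma$ we write $\Gamma(X)=\bigcup_{x\in X}\Gamma(x)$.

\begin{lemma}\label{cover}
There is an integer $D=D(H,\F)$ such that every $G\in\G$ has vertex sets $\Gamma_0$ and $\Gamma(x)\ni x$, for $x\in V(G)$, each of size at most $D$, with the following properties.
\begin{enumerate}[(i)]
\item Every copy $H'$ of $H$ has distinct vertices $x_1,\dots,x_j$, with $0\le j\le\kappa$, such that each vertex and each edge of $H'$ lies within one of $\Gamma_0,\Gamma(x_1),\dots,\Gamma(x_j)$.
\item If $y\in\Gamma(x)$, then there is an $x$--$y$ walk of length at most $D$ such that $y\in\Gamma(z)$ for every vertex $z$ of the walk.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t$ so that $H(t)\notin\G$ for each of the finitely many pairs $(H,R)$ that are not templates. Order $V(G)$ as in (F3).

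For a copy $H'$ of $H$, define a rooted forest on $V(H')$ as follows. The least vertex of each component of $H'$ is a root. After it is deleted, the least vertices of the resulting components become its children, and so on. The set $A_y$ consisting of $y$ and its descendants is connected in $H'$, and its least vertex is $y$. Hence all ancestors of a vertex $x$ lie in $W(x)$. Every edge of $H'$ joins a vertex to one of its ancestors, so the neighborhood $S_y$ of $A_y$ in $H'$ consists of ancestors of $y$. Call $y$ \emph{rich} in $H'$ if $A_y$ has $ht$ disjoint clones with respect to $H'[A_y\cup S_y]$, and \emph{poor} otherwise.

Let $U(u)$ consist of $u$ and all vertices that are a poor child of $u$ in some copy of $H$. We claim that $|U(u)|=O(1)$. For a child $y$ of $u$ we have $S_y\subseteq W(u)$, so there are $O(1)$ choices of $S_y$ and of the type. For each choice with no $ht$ disjoint clones, the union $Z$ of a maximal family of disjoint clones has at most $h^2t$ vertices. It meets $A_y$, and so $y\in W(Z)$. This proves the claim. In the same way, the set $U_0$ of vertices that are a poor root in some copy has size $O(1)$. Writing $U^h$ for the $h$-fold iterate of $U$, put
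\[
\Gamma_0=U^h(U_0),\qquad \Gamma(x)=U^h(W(x)).
\]

To prove (i), let $x_1,\dots,x_j$ be the rich vertices of $H'$ with no rich proper descendant. The sets $A_{x_i}$ are disjoint, and no edge of $H'$ joins two of them. Let $R$ be the rest of $V(H')$. We can greedily choose $t$ clones of each $A_{x_i}$, disjoint from each other and from $R$, since fewer than $ht$ vertices must be avoided at each step. So $G$ contains the blow-up $H'(t)$ over $R$, and therefore $j\le\kappa$. Now take $y\in V(H')$ and go from $y$ towards the root. If we meet no rich vertex, then $y$ and all its ancestors lie in $\Gamma_0$. Otherwise the first rich vertex we meet is some $x_i$ or an ancestor of it, and then $y$ and all its ancestors lie in $\Gamma(x_i)$. This gives (i).

For (ii), take $u_0\in W(x)$ and $u_{i+1}\in U(u_i)$ with $u_h=y$. There is an $x$--$u_0$ path with least vertex $u_0$. Since $u_i\in W(u_{i+1})$, there is also a $u_i$--$u_{i+1}$ path with least vertex $u_i$. All these paths have length at most $h$. For every vertex $z$ of their concatenation, $W(z)$ contains some $u_i$, and so $y\in\Gamma(z)$.
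\end{proof}

We fix the vertices in (i) for each copy and call them its \emph{anchors}. Only $O(1)$ copies have a given set of anchors, so $\N(H,G)=O(v(G)^\kappa)$. A walk that leaves a set $X$ passes through $N(X)$, so (ii) gives
\begin{equation}\label{boundary}
|\Gamma(X)|\le|X|+D|N(X)|.
\end{equation}

\section{The Existence of the Leading Constant}

In this section we prove Theorem~\ref{limit}. The main step is to pass from a large graph to a smaller one of almost the same density.

\begin{lemma}\label{down}
Let $G\in\G$ have $p$ vertices and treewidth less than $\tau$, and let $\tau\le n\le p$. Then
\[
\frac{\ex_{\p}(n,H,\F)}{n^\kappa}\ge\Big(1-O\big(\sqrt{\tau/n}\big)\Big)\frac{\N(H,G)}{p^\kappa}.
\]
\end{lemma}

\begin{proof}
Put $r=\sqrt{\tau n}$ and $w=2Dr$. We may assume $n>D+\kappa w$, as otherwise the claim is trivial. Apply (F2) to the connected sets with more than $r$ vertices. We get a set $Z$ with $|Z|\le\tau p/r$ such that every component of $G-Z$ has at most $r$ vertices.

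We partition $V(G)$ as follows. Each vertex of $Z$ is a part, and so is each component of $G-Z$ with at least three neighbors. Each remaining $Z$-class is split into unions of components, all of size at most $2r$ and all but one of size at least $r$. Give the part $X$ the weight $w_X=|\Gamma(X)|\le w$. By (F4) and \eqref{boundary}, the total weight lies between $p$ and $p+O(\tau p/r)$.

We discard parts one at a time until the total weight is at most $n-D$. A copy of $H$ \emph{survives} if none of its anchors has been discarded. Let $g(x)=\prod_{i=0}^{\kappa-1}(x-iw)$, which is positive and convex for $x>(\kappa-1)w$. Suppose that the current total weight is $x>n-D$ and that $M$ copies survive. Let $M_X$ be the number of these with an anchor in $X$. Summing over the remaining parts, we have
\[
\sum_XM_X\le\kappa M
\qquad\text{and}\qquad
\sum_X\big(g(x)-g(x-w_X)\big)\ge\frac xw\big(g(x)-g(x-w)\big)=\kappa g(x).
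\]
So some part satisfies $M_X\,g(x)\le M\big(g(x)-g(x-w_X)\big)$. We discard this part, which does not decrease the ratio $M/g(x)$.

At the end the total weight exceeds $n-D-w$. The surviving copies lie in the union of $\Gamma_0$ and the remaining sets $\Gamma(X)$, which has at most $n$ vertices. Hence
\[
\ex_{\p}(n,H,\F)\ge\N(H,G)\left(\frac{n-O(r)}{p+O(\tau p/r)}\right)^{\kappa},
\]
and $r/n=\tau/r=\sqrt{\tau/n}$.
\end{proof}

To make the treewidth small we use the layering method of Baker~\cite{Baker}.

\begin{lemma}\label{baker}
For every integer $q\ge1$, every planar graph $G$ has a spanning subgraph of treewidth $O(q)$ with at least $(1-h/q)\N(H,G)$ copies of $H$.
\end{lemma}

\begin{proof}
Divide each component into layers by distance from a fixed vertex. Choose a residue modulo $q$ at random, and delete all edges meeting the layers with this residue. A copy of $H$ is destroyed with probability at most $h/q$. Each remaining component lies in at most $q$ consecutive layers. After the earlier layers are contracted to one vertex, (F1) bounds its treewidth.
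\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Let $c=\limsup\ex_{\p}(n,H,\F)/n^\kappa$. It is finite by Lemma~\ref{cover}. It is positive because $H$ has blow-ups $H(t)\in\G$ with at least $t^\kappa$ copies of $H$. Fix a large $n$, and take graphs in $\G$ whose orders $p$ tend to infinity and which have $(c-o(1))p^\kappa$ copies of $H$. Lemma~\ref{baker} with $q=\lceil n^{1/3}\rceil$, followed by Lemma~\ref{down}, gives $\ex_{\p}(n,H,\F)/n^\kappa\ge c-O(n^{-1/3})$. In particular the limit exists.
\end{proof}

\section{Blowing Up Planar Graphs of Small Treewidth}

In this section we prove Theorem~\ref{main}(i). Let $\F$ be finite, and let $f\ge1$ be an upper bound for the orders of its members. Let $c^*$ be the supremum of the densities of templates, so that $c^*\le c$. Throughout, $\tau\ge2$.

\begin{proposition}\label{up}
There is a constant $K$ such that every $n$-vertex graph $G\in\G$ of treewidth less than $\tau$ satisfies $\N(H,G)\le c^*n^\kappa+O(\tau^Kn^{\kappa-1/2})$.
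\end{proposition}

We begin with the obstructions to duplicating a set. Let $R\subseteq V(G)$, let $A$ be a connected set in $G-R$, and let $S=N(A)\cap R$. We call $A$ \emph{$R$-bad} if one of the following holds:
\begin{enumerate}[(B1)]
\item $|S|\ge3$;
\item $S=\{a,b\}$ has two elements and $G[A\cup S]+ab$ is not planar;
\item $|A|\le f$ and $A$ does not have $f$ disjoint clones with respect to $G[A\cup S]$.
\end{enumerate}

\begin{lemma}\label{hit}
If $G$ is planar and has treewidth less than $\tau$, then some set of $O(\tau(|R|+1))$ vertices meets every $R$-bad set.
\end{lemma}

\begin{proof}
Consider a family of disjoint $R$-bad sets. By (F4), at most $2|R|$ of them satisfy (B1), and the others give at most $4|R|+1$ different sets $S$. Fix such an $S$. At most one member with this $S$ satisfies (B2), because a second one could be contracted to produce the edge $ab$. The members satisfying (B3) have $O(1)$ types. Members of the same type are clones of each other, so each type occurs fewer than $f$ times. Thus the family has $O(|R|+1)$ members, and (F2) applies.
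\end{proof}

We cannot simply delete the vertices given by Lemma~\ref{hit}, since they may lie in many copies of $H$. Adding them to $R$ creates new bad sets. We therefore enlarge $R$ a bounded number of times, and later let each part of the graph use a stage that suits it.

\begin{lemma}\label{chain}
For every $L\ge0$ there is a constant $K=K(L,f)$ with the following property. Let $G$ be planar with treewidth less than $\tau$, and let $R_0\subseteq V(G)$. Then there are sets $R_0\subseteq R_1\subseteq\dots\subseteq R_L$ with $|R_L|\le\tau^K(|R_0|+1)$ such that for every $i<L$:
\begin{enumerate}[(a)]
\item every $R_i$-bad set meets $R_{i+1}$;
\item if a component of $G-R_{i+1}$ is adjacent to two vertices $a,b\in R_i$, then some component of $G-R_L$ is adjacent to both $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $L$, the case $L=0$ being trivial. By Lemma~\ref{hit}, take a set $R'\supseteq R_0$ of size $O(\tau(|R_0|+1))$ that meets every $R_0$-bad set. Every $R'$-class $Y$ then has at most two neighbors in $R_0$.

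Apply the case $L-1$ to $G_Y=G[Y\cup N(Y)]$ with initial set $N(Y)$, and denote the resulting chain by $R^Y_1\subseteq\dots\subseteq R^Y_L$. Suppose that $Y$ has two neighbors $a,b\in R_0$ but no component of $G_Y-R^Y_L$ is adjacent to both. In this case we \emph{restart}: we apply the case $L-1$ to $G_Y$ once more, with initial set $R_L^Y$, and use the new chain in place of the old one.

For $i\ge1$ put $R_i=R'\cup\bigcup_YR_i^Y$. If $K'$ is the constant for $L-1$, then \eqref{classes} gives $|R_L|=O(\tau^{2K'+1}(|R_0|+1))$. As $\tau\ge2$, this is a bound of the required form.

For $i\ge1$, the components of $G-R_i$ are exactly the components of the graphs $G_Y-R_i^Y$, with the same neighborhoods. A subset of $Y$ that is $R_i$-bad in $G$ is also $R_i^Y$-bad in $G_Y$. Hence (a) and (b) hold for $i\ge1$ by induction. For $i=0$, property (a) holds by the choice of $R'$. Finally, suppose that a component of $G-R_1$ contained in $Y$ is adjacent to $a,b\in R_0$. Then we did not restart in $Y$, so some component of $G_Y-R_L^Y$ is adjacent to $a$ and $b$.
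\end{proof}

\begin{proof}[Proof of Proposition~\ref{up}]
Apply Lemma~\ref{cover}, and let $\nu(z)$ be the number of vertices $x$ with $z\in\Gamma(x)$. Then $\sum_z\nu(z)\le Dn$. Put
\[
R_0=\Gamma_0\cup\{z:\nu(z)\ge\sqrt n\},\qquad L=2D^2+D+1,
\]
and take the chain given by Lemma~\ref{chain}. We have $|R_L|=O(\tau^K\sqrt n)$. We may assume that $R_L\ne V(G)$, since otherwise the claim follows from $\N(H,G)=O(n^\kappa)$.

\medskip\noindent\textbf{Step 1:} \emph{For every $R_L$-class $X$ there is an index $i=i(X)<L$ such that $\Gamma(X)$ is disjoint from $R_{i+1}\setminus R_i$.}

For $1\le j\le L$, let $S_j$ be the set of neighbors in $R_{j-1}$ of the components of $G-R_j$ that meet $X$. If $N(X)\not\subseteq R_j$, there is only one such component. Otherwise they all have neighborhood $N(X)$. In both cases $|S_j|\le2$ by (a).

Let $x\in X$ and $y\in\Gamma(x)\cap R_{L-D}$. Take the walk $x=z_0,\dots,z_s=y$ from Lemma~\ref{cover}(ii). Since $s\le D$, we have $z_s\in R_{L-s}$. Let $q$ be the least index with $z_q\in R_{L-q}$. Then $q\ge1$ and $z_0,\dots,z_{q-1}\notin R_{L-q+1}$. So $z_q\in S_{L-q+1}$, and $y\in\Gamma(z_q)$. It follows that
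\[
|\Gamma(X)\cap R_{L-D}|\le|\Gamma(S_{L-D+1}\cup\dots\cup S_L)|\le2D^2.
\]
Hence $\Gamma(X)$ misses one of the $2D^2+1$ disjoint sets $R_{i+1}\setminus R_i$ with $i<L-D$.

\medskip\noindent\textbf{Step 2:} \emph{Construction of a template.}

Start with $G[R_L]$. For each $R_L$-class $X$, take a new copy $B_X$ of $G[\Gamma(X)]$ and identify its vertices in $R_{i(X)}$ with the corresponding vertices of $G[R_L]$. Call the resulting graph $B$. By \eqref{classes} and \eqref{boundary}, the number of its vertices outside $R_L$ is at most $n+O(|R_L|+1)$. We show that $(B,R_L)$ is a template. Every connected set in $B(t)-R_L$ is a copy of a connected set $A\subseteq\Gamma(X)\setminus R_i$, for some $X$ and $i=i(X)$. By Step~1, the set $A$ misses $R_{i+1}$, so it is not $R_i$-bad.

First we check planarity. By the preceding remark, each component of $B(t)-R_L$ has at most two neighbors. If it has two, say $a$ and $b$, then by (b) some component of $G-R_L$ is adjacent to $a$ and $b$. By (a), that component has no other neighbor in $R_{L-1}$, so different pairs $ab$ give different components. Contracting these components shows that $G[R_L]$ stays planar when all such pairs $ab$ are added as edges. Since (B2) does not occur, $B(t)$ is a subgraph of a graph obtained from this one by gluing on planar graphs, each along an edge, a vertex or the empty set. Thus $B(t)$ is planar.

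Next suppose that $B(t)$ contains a copy $F$ of a member of $\F$. Each component of $F-R_L$ corresponds to a set $A$ as above with $|A|\le f$. Since (B3) does not occur, $A$ has $f$ disjoint clones in $G$. We replace the components one by one by clones that avoid $V(F)\cap R_L$ and the clones chosen earlier. This is possible because fewer than $f$ vertices must be avoided each time. We obtain a copy of $F$ in $G$, a contradiction.

\medskip\noindent\textbf{Step 3:} \emph{Counting copies of $H$.}

Call a copy of $H$ in $G$ \emph{good} if it has exactly $\kappa$ anchors $x_1,\dots,x_\kappa$, none of them lies in $R_L$, and $\Gamma(x_a)\cap\Gamma(x_b)\subseteq R_0$ whenever $a\ne b$. The first two conditions exclude $O((|R_L|+1)n^{\kappa-1})$ copies. The number of pairs $x,x'$ with $\Gamma(x)\cap\Gamma(x')\not\subseteq R_0$ is at most $\sum_{z\notin R_0}\nu(z)^2\le Dn^{3/2}$, so the third condition excludes $O(n^{\kappa-1/2})$ copies.

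Take a good copy $H'$ and numbers $t_1,\dots,t_\kappa\in\{1,\dots,t\}$. Map $\Gamma_0$ identically to $B(t)$, and map $\Gamma(x_a)$ into the $t_a$-th copy of $B_X$, where $X$ is the class containing $x_a$. These maps fix $R_0$, so they agree wherever their domains overlap. By Lemma~\ref{cover}(i) they define an embedding of $H'$ into $B(t)$. The image projects back to $H'$, and the position of $x_a$ in it determines $t_a$. So all these images are distinct. Letting $t\to\infty$, we see that the number of good copies is at most
\[
\rho(B,R_L)\big(n+O(|R_L|+1)\big)^\kappa\le c^*n^\kappa+O(\tau^Kn^{\kappa-1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Apply Lemma~\ref{baker} and Proposition~\ref{up} to an extremal graph. This gives
\[
\ex_{\p}(n,H,\F)\le c^*n^\kappa+O\big(n^\kappa/q+q^Kn^{\kappa-1/2}\big).
\]
Taking $q=\lceil n^{1/(2K+2)}\rceil$, we get $c=c^*$ and the required upper bound. The lower bound is given by Theorem~\ref{limit}.
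\end{proof}

\section{The Error Term for Trees and Other Connected Graphs}

When $H$ is connected and $\kappa\ge2$, we can do much better than Lemma~\ref{baker}.

\begin{lemma}\label{radius}
Let $H$ be connected, $\kappa\ge2$ and $0<\eps<1/10$. Every $p$-vertex graph $G\in\G$ has a subgraph $G'$ of treewidth $O(\log\log(1/\eps))$ such that
\[
\N(H,G')\ge\N(H,G)-\frac c2\big(p^\kappa-v(G')^\kappa\big)-\eps p^\kappa.
\]
\end{lemma}

\begin{proof}
Let $G_1$ be a minimal induced subgraph of $G$ with
\[
\N(H,G_1)\ge\N(H,G)-\frac c2\big(p-v(G_1)\big)p^{\kappa-1}.
\]
By minimality, every set $S\subseteq V(G_1)$ meets at least $\frac c2|S|p^{\kappa-1}$ copies of $H$ in $G_1$. From now on we work in $G_1$. By Lemma~\ref{cover}, we can assign to each copy a $\kappa$-tuple of its vertices, possibly with repetitions, so that each tuple is used at most $D'=O(1)$ times.

Put $\eta=c/(4D')$. Take a maximal family of disjoint balls of radius $h$ with at least $\eta p$ vertices each, and let $Z$ be the set of their centers. Then $|Z|\le1/\eta$. For $j\ge0$, let $S_j$ be the set of vertices that are not within distance $(j+2)h$ of $Z$, and let $s_j=|S_j|/p$. By maximality, the ball of radius $h$ around a vertex of $S_0$ has fewer than $\eta p$ vertices.

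A copy of $H$ that meets $S_{j+1}$ lies in $S_j$, and it lies in the ball of radius $h$ around each of its vertices. Counting tuples, we see that there are at most $D's_j\min(s_j,\eta)p^\kappa$ such copies. Hence
\[
s_{j+1}\le\frac{s_j\min(s_j,\eta)}{2\eta}.
\]
Thus $s_{j+1}\le s_j/2$ and $s_{j+1}/(2\eta)\le(s_j/(2\eta))^2$. It follows that $D's_j\le\eps$ for some $j=O(\log\log(1/\eps))$.

Obtain $G'$ from $G_1$ by deleting all edges that meet $S_{j+1}$. This destroys at most $\eps p^\kappa$ copies. In $G'$ every non-isolated vertex is within distance $(j+3)h$ of $Z$. Since $|Z|=O(1)$, every component has radius $O(j+1)$, and (F1) bounds the treewidth. Finally, $(p-v(G'))p^{\kappa-1}\le p^\kappa-v(G')^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We use Lemma~\ref{radius} with $\eps=1/n$. For the upper bound, let $G$ be an extremal graph on $n$ vertices. Proposition~\ref{up} applied to $G'$ gives
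\[
\N(H,G)\le c\,v(G')^\kappa+\frac c2\big(n^\kappa-v(G')^\kappa\big)+O\big(n^{\kappa-1/2}(\log\log n)^K\big),
\]
and the first two terms sum to at most $cn^\kappa$.

For the lower bound, let $n$ be large, and take $G\in\G$ of order $p$ with $\N(H,G)\ge(c-\eps)p^\kappa$, where $p$ is much larger than $n$. Then
\[
\N(H,G')\ge(c-4\eps)\,\frac{p^\kappa+v(G')^\kappa}{2}.
\]
In particular $\N(H,G')\ge(c-4\eps)v(G')^\kappa$. Since $\N(H,G')=O(v(G')^\kappa)$, we also get $v(G')=\Omega(p)$, so $v(G')\ge n$. Lemma~\ref{down} now gives $\ex_{\p}(n,H,\F)\ge cn^\kappa-O(n^{\kappa-1/2}\sqrt{\log\log n})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
For the lower bound, take a root with $\lfloor\sqrt n\rfloor$ children and distribute the other vertices evenly among the children as leaves. Such trees appear in the work of Bollob\'as and Tyomkyn~\cite{BT} on paths in trees.

For the upper bound, let $G$ be a planar graph of girth at least $9$ with at least $n^2/4$ copies of $P_4$. Any two vertices are joined by at most one path of length at most $4$. It is therefore enough to find $\Omega(n^{3/2})$ paths of length $2$ or $3$.

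Order $V(G)$ as in (F3), and let $a(u)$ be the number of copies of $P_4$ with least vertex $u$. Both ends $x$ of such a copy satisfy $u\in W(x)$, so $\sum_u\sqrt{a(u)}\le\sum_x|W(x)|=O(n)$. Since $\sum_ua(u)\ge n^2/4$, some vertex $u$ has $a(u)=\Omega(n^2)$. Each copy through $u$ has an end within distance $2$ of $u$, so $\Omega(n)$ vertices are within distance $2$ of $u$. Let $d$ be the degree of $u$. If $d\ge n^{3/4}$, the $\binom d2$ paths of length $2$ through $u$ suffice. Otherwise $M=\Omega(n)$ vertices are at distance exactly $2$ from $u$. They give $(d-1)M$ paths of length $3$ and at least $d\binom{M/d}{2}$ paths of length $2$. The total is $\Omega(dn+n^2/d)=\Omega(n^{3/2})$.
\end{proof}

\section{The Number of Cycles in Planar Graphs with No Short Even Cycle}

In this section we prove Theorem~\ref{cycles}. Theorem~\ref{main} reduces it to weighted problems of the kind introduced by Cox and Martin~\cite{CM}.

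A \emph{weighting} $\omega$ of a finite set $V$ assigns a nonnegative number to each pair of its elements. For a graph $T$ with vertices in $V$, let $\omega(T)$ be the product of the weights of its edges. Let $\sC(\omega)$ and $\sP(\omega)$ be the sums of $\omega(T)$ over all cycles and over all paths with $m$ edges, respectively. Given a graph $J$ on $V$, let $\sQ(\omega)$ be the sum of $\omega(T)$ over all graphs $T$ with $m$ edges that consist of two vertex-disjoint nontrivial paths and can be completed to a single cycle by two edges of $J$.

\begin{theorem}[Liu and Wu~\cite{LW}]\label{LW}
If $m\ge3$ and $\omega$ has total weight $m$, then $\sC(\omega)+\sP(\omega)/m\le1$.
\end{theorem}

The bound $\sC(\omega)\le1$ was proved earlier in~\cite{Lv}. For $r=2$ we need a further inequality, which we prove in Section~\ref{secweighted}.

\begin{proposition}\label{weighted}
Let $m$ be sufficiently large. If $J$ is planar and $C_4$-free and $\omega$ has total weight $m$, then
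\[
\binom{2m}2\sC(\omega)+(2m+1)\sP(\omega)+\sQ(\omega)\le\binom{2m}2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{cycles}]
A path between two vertices can be duplicated only if its length is at least $\ell+1$, so $\kappa=m$. By Theorem~\ref{main}, it is enough to show that $c=\binom{2m}r(m\ell)^{-m}$.

We start with the lower bound. Take vertices $u_1,\dots,u_m$, with indices modulo $m$. In case (i), join each $u_i$ to $u_{i+1}$ by $\lfloor(n-m)/(m\ell)\rfloor$ internally disjoint paths of length $\ell+1$. For $\ell=2$ we use a pattern from the extremal graph for pentagons in~\cite{GPSTZ}. For each $i$, take a path $w_1w_2\dots$ on $\lfloor n/m\rfloor-1$ new vertices. Join $w_j$ to $u_i$ if $j\equiv0,1\pmod4$, and to $u_{i+1}$ otherwise. The graph is planar. It is $C_4$-free because $w_j$ and $w_{j+2}$ are never joined to the same vertex $u_i$. Up to $O(1)$, there are $n/(2m)$, $n/m$ and $n/(2m)$ paths of lengths $3$, $4$ and $5$ from $u_i$ to $u_{i+1}$. The coefficient of $z^r$ in $(1+2z+z^2)^m$ is $\binom{2m}r$, which gives the lower bound.

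For the upper bound, let $(B,R)$ be a template, let $b=v(B)-|R|$, and let $J=B[R]$. Each component of $B-R$ has at most two neighbors, since $B(3)$ has no $K_{3,3}$ minor. A \emph{segment} is a path with ends in $R$ and a nonempty interior outside $R$. Every segment has length at least $\ell+1$, since two copies of it form an even cycle. For a pair $e=uv$ in $R$, let $V_e$ be the union of the components of $B-R$ with neighborhood $e$, and put $\mu(e)=|V_e|/\ell$. The weighting $\mu$ has total weight at most $b/\ell$. Let $x_e$, $y_e$ and $z_e$ be the numbers of $u$--$v$ segments in $B$ of lengths $\ell+1$, $\ell+2$ and $\ell+3$.

The segments of length $\ell+1$ are shortest $u$--$v$ paths through $V_e$. If two of them shared an inner vertex, we would get two different shortest paths with the same ends and of length at most $\ell$. These would contain an even cycle of length at most $2\ell$. Hence $x_e\le\mu(e)$.

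Now let $\ell=2$. The sets $A$ and $A'$ of neighbors of $u$ and of $v$ in $V_e$ are disjoint, and each vertex of $V_e$ has at most one neighbor in each of them. So a segment of length $4$ is determined by its middle vertex. A segment $uapqa'v$ of length $5$ is determined by the ordered pair $(p,q)$, and it has $q\notin A$ and $p\notin A'$. Either $p\in A$ and $q\in A'$, which leaves $x_e$ possibilities, or the edge $pq$ meets the set $Y=V_e\setminus(A\cup A')$. At most $3|Y|+2|Y|$ edges of $B[V_e]$ meet $Y$, and $|Y|\le2(\mu(e)-x_e)$. Therefore
\begin{equation}\label{local}
y_e\le2\mu(e),\qquad z_e\le x_e+20(\mu(e)-x_e).
\end{equation}

Only $O(t^{m-1})$ of the $k$-cycles in $B(t)$ meet fewer than $m$ copies of $B-R$. Every other $k$-cycle consists of exactly $m$ segments and at most $r$ edges of $J$. Let $\lambda=\rho(B,R)b^m$ be the coefficient of $t^m$ in $\N(C_k,B(t))$. In case (i) we get $\lambda\le\sC(\mu)$. In case (ii), either one segment has length $4$ or one edge of $J$ is used, so $\lambda\le2m\sC(\mu)+\sP(\mu)$.

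In case (iii), first consider the cycles that use no edge of $J$. Fix the $m$-cycle $T$ formed by the end pairs of the segments, and put $\xi_e=x_e/\mu(e)\in[0,1]$ for $e\in E(T)$. By \eqref{local}, the contribution of $T$ to $\lambda$ is at most $\mu(T)$ times
\[
4\sum_{\{e,e'\}}\ \prod_{g\ne e,e'}\xi_g+\sum_e(20-19\xi_e)\prod_{g\ne e}\xi_g.
\]
This expression is multilinear, so it is maximized when every $\xi_e$ is $0$ or $1$. It equals $\binom{2m}2$ when all $\xi_e$ are $1$, and it is at most $4(m-1)+20$ at the other such points. So it is at most $\binom{2m}2$ for $m\ge5$.

The cycles that use one edge of $J$ contribute at most $2m\sP(\mu)$. Since $J$ is $C_4$-free, a path can be closed by two edges of $J$ in at most one way, and the same holds for a pair of disjoint paths. So the cycles that use two edges of $J$ contribute at most $\sP(\mu)+\sQ(\mu)$. Altogether,
\[
\lambda\le\binom{2m}2\sC(\mu)+(2m+1)\sP(\mu)+\sQ(\mu).
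\]

The sums $\sC$, $\sP$ and $\sQ$ are homogeneous of degree $m$. Hence Theorem~\ref{LW} and Proposition~\ref{weighted} give $\lambda\le\binom{2m}r(b/(m\ell))^m$ in all three cases.
\end{proof}

\section{A Weighted Inequality for Cycles and Pairs of Paths}\label{secweighted}

In this section we prove Proposition~\ref{weighted}. Asymptotic notation now refers to $m\to\infty$, uniformly in $V$, $J$ and $\omega$. We write $d(v)$ for the total weight of the pairs containing $v$.

We first record a form of the greedy bound used in~\cite{CAS,Lv}. In each step of an \emph{exploration}, we take a vertex determined by the previous steps, choose a pair joining it to another remaining vertex, and delete the first vertex. The weight of an outcome is the product of the weights of the chosen pairs. If $\omega$ has total weight $w$, then the outcomes of $j$ steps starting at $v$ have total weight at most
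\begin{equation}\label{greedy}
d(v)\,\e^{w-d(v)-(j-1)}\le\e^{w-j}.
\end{equation}
This follows by induction on $j$, using $x\le\e^{x-1}$. The next lemma gains a constant factor for each vertex of degree at least $1$ that a path misses. For a path $T$, let $\out_T(x)$ be the weight of the pairs joining $x$ to vertices outside $T$.

\begin{lemma}\label{look}
Let $\omega$ have total weight $w$, let $x_0$ be a vertex, and let $j\ge1$. There are numbers $\pi(T)\ge0$ with sum at most $1$, indexed by the paths $T=x_0x_1\dots x_j$, such that $\omega(T)\le\pi(T)\,\e^{w-j-\Lambda(T)}$, where
\[
\Lambda(T)=\max\Big\{\out_T(x_j),\ \tfrac15\big|\{v\notin V(T):d(v)\ge1\}\big|-\out_T(x_{j-1})\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\phi(x)=\max\{1/2,x\e^{1-x}\}$ for $0\le x\le1$, and let $\phi(x)=1$ for $x\ge1$. Then $\phi$ is nondecreasing and $x\le\e^{x-1}\phi(x)$. Since $x\e^{1-x}\ge2x$ on $[0,1/4]$, we have
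\[
\int_0^1(1-\phi)\ge3-\e-\frac1{16}>\frac15.
\]

We generate a path at random. Given $x_0,\dots,x_i$, let $d_i(v)$ be the weight of the pairs joining $v$ to vertices other than $x_0,\dots,x_i$, and put $d_{-1}=d$. Choose a new vertex $v$ as $x_{i+1}$ with probability $\omega(x_iv)\phi(d_i(v))/Z_i$, where $Z_i$ is the normalizing sum. In the last step we omit the factor $\phi$, and we stop if $Z_i=0$. Let $\pi(T)$ be the probability of obtaining $T$.

For $i\ge1$ we have $Z_i\le d_{i-1}(x_i)$, so $Z_i\le\e^{Z_i-1}\phi(d_{i-1}(x_i))$. Hence every $T$ of positive weight satisfies
\[
\omega(T)=\pi(T)\,Z_0\prod_{i=1}^{j-1}\frac{Z_i}{\phi(d_{i-1}(x_i))}\le\pi(T)\exp\Big(\sum_{i<j}Z_i-j\Big).
\]
It remains to show that $w-\sum Z_i\ge\Lambda(T)$. Each pair contributes to at most one $Z_i$, and it contributes at most its weight. The pairs avoiding $x_0,\dots,x_{j-1}$ contribute nothing, which gives $w-\sum Z_i\ge\out_T(x_j)$.

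Now let $v\notin V(T)$. We credit $v$ with half the weight of each pair at $v$ that avoids $x_0,\dots,x_{j-1}$, and with the unused weight of each pair $x_iv$ with $i\le j-2$. As $1-\phi$ is nonincreasing and at most $1/2$, this credit is
\[
\frac{d_{j-1}(v)}2+\sum_{i=0}^{j-2}\big(d_{i-1}(v)-d_i(v)\big)\big(1-\phi(d_i(v))\big)\ge\int_0^{d(v)}(1-\phi)-\omega(x_{j-1}v).
\]
Summing over $v$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{weighted}]
Let $\Phi=\sC+\gamma_1\sP+\gamma_2\sQ$, where
\[
\gamma_2=\binom{2m}2^{-1}=\frac{1+o(1)}{2m^2},\qquad\gamma_1=(2m+1)\gamma_2=\frac{1+o(1)}m.
\]
Fix $V$ and $J$, let $\omega$ maximize $\Phi$, and suppose that $\Phi(\omega)>1$. Delete the vertices with $d(v)=0$, and write $|V|=m+s$. Since $\sC\le1$, we have $s\ge1$.

Choose one of the graphs $T$ counted by $\Phi$ at random, with probability proportional to its contribution. The polynomial $\Phi$ is multilinear and homogeneous of degree $m$. At the maximum, its partial derivatives with respect to the positive weights are equal, so by Euler's identity they all equal $\Phi$. Thus $\Pr(uv\in E(T))=\omega(uv)$. In particular $\omega(uv)\le1$ and $d(v)\le2$.

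\medskip\noindent\textbf{Step 1:} \emph{Every vertex has $d(v)>3/2$.}

Let $\sP_v$ and $\sQ_v$ be the parts of $\sP$ and $\sQ$ in which $v$ is an end of a path. By \eqref{greedy}, $\sP_v\le\e\,d(v)$. A graph counted by $\sQ_v$ consists of a $v$--$a$ path and a $b$--$u$ path with $ab,uv\in E(J)$. It is an outcome of an exploration from $v$ once we fix $u$ and the length of the first path. Alternatively we may fix $(a,b)$, explore from $v$ until we reach $a$, and continue from $b$. So \eqref{greedy} gives
\begin{equation}\label{Qv}
\sQ_v\le\e\,d(v)\min\{m\deg_J(v),\,2e(J)\}.
\end{equation}

Suppose that the minimum in \eqref{Qv} is at most $18m$. Then $v$ is an end in $T$ with probability $O(d(v)/m)$. The expected degree of $v$ in $T$ is $d(v)$, so $\Pr(v\notin V(T))\ge1-0.51\,d(v)$. On the other hand, as in~\cite{CM}, deleting $v$ and rescaling cannot increase $\Phi$. Hence
\[
\Pr(v\notin V(T))\le(1-d(v)/m)^m\le\e^{-d(v)}.
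\]
Since $\e^{-x}<1-0.51x$ for $0<x\le3/2$, we get $d(v)>3/2$.

This applies to the vertices with $\deg_J(v)\le11$, which form at least half of $V$. Since $\sum_vd(v)=2m$, it follows that $|V|\le3m$. Then $2e(J)\le18m$, so the argument applies to every vertex. We also obtain $\sP_v=O(1)$ and $\sQ_v=O(m)$ for all $v$.

\medskip\noindent\textbf{Step 2:} \emph{We have $s=O(\log m)$.}

For this step only, add $1/m$ to the weight of each edge of $J$. The total weight becomes $m+O(1)$, and all degrees lie between $1$ and $5$. By Lemma~\ref{look}, the paths with $m-1$, $m$ or $m+1$ edges now have total weight $O(m\e^{-s/5})$. Removing an edge from a cycle counted by $\sC$ gives such a path and does not decrease the weight. Adding an edge of $J$ to a graph counted by $\sQ$ gives such a path and loses a factor of at most $m$ in weight, and each path arises in this way at most $m$ times. Hence $1<\Phi=O(m^3\e^{-s/5})$, as required.

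\medskip
Fix a small $\eps>0$, and call $v$ \emph{light} if $d(v)<2-\eps$. Since $\sum_v(2-d(v))=2s$, there are $O(\log m)$ light vertices. By Step~1, the graphs with a light end contribute $o(1)$ to $\Phi$.

\medskip\noindent\textbf{Step 3:} \emph{We have $\gamma_2\sQ\le\frac{15}7\e^{-2+2\eps}+o(1)$.}

Fix an edge $ab$ of $J$ with no light end, and put $z=\omega(ab)$. Consider the pairs of disjoint nontrivial paths starting at $a$ and $b$, with prescribed lengths summing to $m$. We choose their first edges, delete $a$ and $b$, and apply \eqref{greedy} to the other $m-2$ edges. This bounds their total weight by
\[
(2-z)^2\,\e^{2-d(a)-d(b)+z}\le4\e^{-2+2\eps}.
\]
There are fewer than $m$ choices for the lengths, and each graph counted by $\sQ$ arises from two edges $ab$. By a theorem of Dowden~\cite{Dowden}, a $C_4$-free planar graph on $p\ge4$ vertices has at most $\frac{15}7(p-2)$ edges. So $e(J)\le(\frac{15}7+o(1))m$, and the claim follows.

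\medskip\noindent\textbf{Step 4:} \emph{We have $\sC+\sP/m\le\e^{3\eps}\max\{\e^{-s/5},\e^{-1}\}+o(1)$.}

For a directed path $T=v_0v_1\dots v_{m-1}$, put $z_T=\omega(v_{m-1}v_0)$ and $y_T=\out_T(v_{m-1})$. Then
\begin{equation}\label{directed}
\sC+\frac{\sP}m=\sum_T\frac{\omega(T)}{2m}(z_T+y_T).
\end{equation}
For each ordered pair $(v_0,v_1)$, apply Lemma~\ref{look} to $V\setminus\{v_0\}$ with initial vertex $v_1$ and $j=m-2$, and multiply the resulting numbers by $\omega(v_0v_1)/(2m)$. We get numbers $\pi(T)$ with sum at most $1$ such that
\[
\frac{\omega(T)}{2m}\le\pi(T)\,\e^{2-d(v_0)-\Lambda(T-v_0)}.
\]

Call $T$ \emph{regular} if $v_0$ is not light and $\out_T$ is at most $\eps$ at each of $v_0$, $v_{m-2}$ and $v_{m-1}$. In this case, the $s$ vertices outside $T$ have degree at least $3/2-\eps\ge1$ in $V\setminus\{v_0\}$. So $\Lambda(T-v_0)\ge s/5-\eps$. Since $z_T+y_T\le1+\eps$, a regular path contributes at most $\pi(T)\e^{-s/5+3\eps}$ to \eqref{directed}.

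The pairs leaving an $m$-cycle have total weight at most $2s$, so only $O(\log m)$ of its $2m$ spanning directed paths are irregular. As $\sC\le1$, the terms $z_T$ of irregular paths contribute $o(1)$ in total. The terms $y_T$ with $v_0$ light also contribute $o(1)$. For any other irregular path, the term $y_T$ contributes at most $\pi(T)\,y_T\,\e^{\eps-y_T}\le\pi(T)\e^{\eps-1}$. Summing over $T$ proves the claim.

\medskip
If $s=1$, then $\sQ=0$, and Step~4 gives $\Phi\le\e^{-1/5+3\eps}+o(1)$. If $s\ge2$, then Steps 3 and 4 give
\[
\Phi\le\e^{3\eps}\Big(\e^{-2/5}+\frac{15}7\e^{-2}\Big)+o(1)\le0.97\,\e^{3\eps}+o(1).
\]
For small $\eps$ and large $m$, both bounds contradict $\Phi>1$.
\end{proof}

\end{document}
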